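# Frozen Patterns in the Reconfiguration of Lattice Vesicles via Cube Moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by the simulation of random surfaces, we study reconfigurations of self-avoiding spheres in the cubic lattice. A *vesicle* is a sphere made of lattice plaquettes in which every lattice edge lies on zero or two plaquettes. A *cube move* adds or deletes one enclosed cube. Markov chains built on this move have been used since 1983, and they have the intended limit distribution only if every vesicle can be reached from every other. We show that this is false. We construct a finite pattern of cubes that no sequence of moves can alter, whatever surrounds it, and a vesicle that contains the pattern. Consequently, there are infinitely many ergodicity classes. We also show that in the Boltzmann ensemble, conditioned on area at least $N$, every class has probability $\exp(-\Omega(N^{1/3}))$.

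**Keywords:** configuration space, ergodicity, polycube, self-avoiding surface

## 1 Introduction

We consider the problem of sampling *self-avoiding surfaces* in the cubic lattice. These surfaces arise in expansions of lattice gauge theories and as models of closed membranes. Few of their properties can be computed exactly, so much of what is known comes from Monte Carlo simulation.

The classical algorithm goes back to Sterling and Greensite [12] and was modified by Glaus and Einstein [4]. It repeatedly moves the surface across one lattice cube, and rejects the move if self-avoidance or the topology would be violated. Versions of it underlie the numerical studies of spheres in [3, 9, 10] and of surfaces of arbitrary genus in [11]. The resulting Markov chain converges to the intended distribution only if it is *irreducible*, that is, if the moves connect all surfaces. To our knowledge, this has been neither proved nor disproved.

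There is a natural reason to expect irreducibility. The lattice is infinite and the area may grow, so it seems that any surface can be inflated, starting from the outside, until the lattice no longer matters. In this paper we show that inflation can fail. A finite set of cubes can hold itself in place, with every cube blocked by three others from the same set.

**Related Work.** For closed lattice curves in three dimensions, the analogue of the cube move is the BFACF move, which pushes the curve across one plaquette. Janse van Rensburg and Whittington [5] proved that its ergodicity classes are exactly the knot types, so topology is the only obstruction. In contrast, Madras and Sokal [8] proved that local *length-conserving* algorithms for self-avoiding walks are not ergodic, and that every class is exponentially small. Their proof combines frozen configurations with Kesten's pattern theorem [7]. We follow this general plan, but neither ingredient carries over: our moves may increase the area, and we know of no pattern theorem for lattice spheres. Recent work on ergodicity concerns fully packed curves [2, 6].

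To assemble our example, we reconnect separate pieces by thin corridors selected along a spanning tree. Akitaya et al. [1] use this device for planar district maps.

**Contributions.** We construct a vesicle that contains a frozen pattern, and deduce that the cube move has infinitely many ergodicity classes, even up to translation (Theorem 7 in Section 3). We then show that the pattern can be attached to any vesicle of area $n$ at $\Omega(n^{1/3})$ independent places. It follows that every class, including that of a single cube, has vanishing probability among large vesicles (Theorem 10 in Section 4).

Throughout, self-avoidance is imposed on plaquettes and edges, and two parts of a surface may touch at a corner. Our construction uses such contacts. It does not settle the stricter model in which they are forbidden.

## 2 Preliminaries

We scale the lattice so that its vertices are the points of $(2\mathbb Z)^3$. We identify each cube, or *cell*, with its center, whose coordinates are odd. Two cells are *neighbors* if they share a plaquette. A *square* is the set of four cells around a lattice edge. Two cells of a square that are not neighbors are *diagonal*.

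Two cells are *close* if they are neighbors or diagonal. Close cells $p,q$ differ by at most 2 in each coordinate, and $|a\cdot(p-q)|\le4$ for every $a\in\{\pm1\}^3$.

Given a finite set $X$ of cells, we call its cells *solid* and all others *empty*. Let $\partial X$ be the set of plaquettes between solid and empty cells. The *area* of $X$ is $|\partial X|$. The set $X$ is *admissible* if every two diagonal solid cells have a solid common neighbor. Equivalently, no square is colored like a checkerboard.

If $X$ is admissible, then every lattice edge lies on zero or two plaquettes of $\partial X$. Gluing these plaquettes along their common edges gives a closed surface. If this surface is a sphere, then $X$ is a *vesicle*. A *cube move* changes the state of one cell of a vesicle so that the result is a vesicle. An *ergodicity class* is a maximal set of vesicles connected by cube moves.

**Lemma 1.** *Let $X$ and $Y$ be vesicles such that $X\triangle Y$ is admissible and the plaquettes of $\partial X\cap\partial Y$ form a closed disk. Then $X\triangle Y$ is a vesicle.*

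*Proof.* Remove the disk from both spheres and glue the remainders along its boundary. The result is a sphere made of the plaquettes of $\partial X\triangle\partial Y=\partial(X\triangle Y)$, glued along common lattice edges. By admissibility, there is only one such gluing. ∎

In particular, a cell with exactly one solid neighbor, called a *leaf*, can always be deleted from a vesicle. We say that two disjoint sets of cells *touch cleanly* if they share exactly one plaquette and their union is admissible.

**Frozen Sets.** A cell $p$ is *pinned* by a square containing it if its two neighbors in the square have the same state as $p$, and the fourth cell has the opposite state. Changing $p$ would then create a checkerboard. A finite set $F$ of cells is *frozen* in $X$ if every cell of $F$ is pinned by a square contained in $F$.

**Lemma 2.** *If $F$ is frozen in $X$, then every vesicle in the ergodicity class of $X$ agrees with $X$ on $F$.*

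*Proof.* The first move that changes a cell of $F$ would turn its pinning square into a checkerboard. ∎

## 3 A Frozen Vesicle

### 3.1 Overview of the Construction

Pinning one cell takes three more cells, and these must be pinned in turn. We close up this process in three stages.

- *Chains* (Section 3.2). A chain is a thin structure that pins all of its own cells except one at each end. Chains can bend, but they are monotone in every coordinate, so they cannot form loops.
- *Junctions* (Section 3.3). A junction pins the ends of five chains.
- *Assembly* (Section 3.4). We connect 24 junctions by 60 chains, leaving no free end. We then join all solid pieces into one vesicle.

### 3.2 Chains

The *block* at a lattice vertex $c$ consists of the eight cells $c+(\pm1,\pm1,\pm1)$. Given an *axis* $a\in\{\pm1\}^3$, the cells $c\pm a$ are the *poles* of the block, and the other six form its *ring*. The block is *pinched* if the poles have one state and the ring has the other.

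**Lemma 3.** *A ring is a vesicle. In a pinched block, every ring cell is pinned by a square of the block.*

*Proof.* A ring is a cycle of six cells, and any two of them that are diagonal have a common neighbor in the cycle. Its surface is connected and has 24 plaquettes and 48 edges. It passes through 25 lattice points, and only $c$ gives rise to two vertices of the glued surface. Hence its Euler characteristic is $26-48+24=2$.

Every ring cell is diagonal to one pole. The other two cells of their square belong to the ring. ∎

The *steps* of an axis $a$ are the three vectors obtained from $2a$ by replacing one coordinate with zero. A *chain* with axis $a$ is a sequence of blocks at $c_0,c_1,\dots,c_{2m}$ in which every difference $c_{i+1}-c_i$ is a step. We make the rings at even positions solid. The blocks at odd positions are called *locks*.

A triple $c,\ c+s,\ c+s+s'$ that starts at an even position is a *link*. The link is *bent* if $s\ne s'$. After a translation and a signed permutation of the coordinates, a bent link has the standard form
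$$a=(1,1,1),\quad c=0,\quad s=(2,2,0),\quad s'=(2,0,2).$$
Its *bridge* is the pair of cells $\{(1,-1,3),(3,-1,3)\}$, which lies in the unused block at $c+s'$. Reversing a chain gives a chain with axis $-a$ and the same bridges.

**Lemma 4.** *Let the solid cells be the rings at even positions of a chain, together with the bridges of any set of bent links. Call these rings and bridges* pieces. *Then:*

1. *Every block of the chain is pinched. Every pole other than $c_0-a$ and $c_{2m}+a$ lies in the ring of the previous or the next block.*
2. *Two distinct pieces contain close cells only if they are a bridge and one of the two solid rings of its link. In that case they touch cleanly.*

*Proof.* If $s$ is a step, then $a-s$ is a sign vector different from $\pm a$. Hence $c_i+a$ lies in the ring at $c_{i+1}$, and $c_{i+1}-a$ lies in the ring at $c_i$.

Define the *level* of a cell $p$ as $a\cdot(p-c_0)$. The ring at $c_i$ has levels $4i\pm1$, and a bridge has the same levels as the ring of its lock. In standard form, the bridge has $z=3$ and the lock has $z=\pm1$, so they are disjoint. Thus the ring of every lock is empty. The two end poles lie outside the range of solid levels, so they are also empty. This proves (1).

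Close cells have levels that differ by at most 4. So only a bridge and the two solid rings of its link can contain close cells. In standard form, these rings are centered at $0$ and $(4,2,2)$, and the close pairs are as follows.

- The cell $(1,-1,3)$ is a neighbor of $(1,-1,1)$, and is diagonal to $(-1,-1,1)$ and $(3,1,3)$.
- The cell $(3,-1,3)$ is a neighbor of $(3,1,3)$, and is diagonal to $(5,1,3)$ and $(1,-1,1)$.

Each diagonal pair has a common neighbor in the two pieces involved. This proves (2). ∎

### 3.3 Junctions

Let $\tau(x,y,z)=(-y,x,z)$. The *core* of a junction consists of the *plate* $\{(\pm1,\pm1,-1)\}$ and four *ports*. The ports are the ring at $(4,0,0)$ with axis $(1,-1,-1)$ and its three rotations by powers of $\tau$.

The *guards* are the twelve rotations of the cells $(1,1,1)$, $(3,1,1)$ and $(3,3,1)$ by powers of $\tau$. They will be empty. Note that $(3,1,1)$ is a pole of the first port. See Figure 1.

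```
              z = 1               z = -1
y =  5     . . # # . .         . . # . . .
y =  3     . o o # o .         . . # # . .
y =  1     # # o o o #         . # # # # #
y = -1     # o o o # #         # # # # # .
y = -3     . o # o o .         . . # # . .
y = -5     . . # # . .         . . . # . .
```
*Figure 1. The core (#) and the guards (o). The columns are $x=-5,-3,\dots,5$.*

**Lemma 5.** *The core is a vesicle.*

*Proof.* The union of the plate and one port is admissible, and the two meet in a disk of two plaquettes. The only close cells in different ports are $(3,1,-1)$ and $(1,3,-1)$, and the rotations of this pair. These are diagonal and have a common neighbor in the plate. So we can add the ports to the plate one at a time by Lemma 1. ∎

A *junction* is a core together with five chains, called *arms*, that start at its ports as in Table 1. Two arms start at the same port. Each arm may continue beyond the listed blocks by arbitrary links, except that $E'$ may use only the steps $(2,0,-2)$ and $(2,-2,0)$.

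| Arm | Axis | First block centers | Region |
|---|---|---|---|
| $N$ | $(1,1,-1)$ | $(0,4,0)$, $(2,4,-2)$, $(2,6,-4)$ | $x\ge-1,\ y\ge5$ |
| $W$ | $(-1,1,-1)$ | $(-4,0,0)$, $(-4,2,-2)$, $(-6,4,-2)$ | $x\le-5,\ y\ge1$ |
| $S$ | $(-1,-1,-1)$ | $(0,-4,0)$, $(-2,-4,-2)$, $(-4,-6,-2)$ | $x\le-1,\ y\le-5$ |
| $E$ | $(1,-1,-1)$ | $(4,0,0)$, $(4,-2,-2)$, $(6,-4,-2)$, $(8,-6,-2)$, $(8,-8,-4)$, $(10,-10,-4)$, $(10,-12,-6)$ | $x\ge5,\ y\le-1$ |
| $E'$ | $(1,-1,-1)$ | $(4,0,0)$, $(6,0,-2)$, $(8,0,-4)$, $(10,-2,-4)$, $(12,-2,-6)$ | $x\ge7,\ y\le1$ |

*Table 1. The arms of a junction. The last column is used in the proof of Lemma 6.*

The *pieces* of a junction are its core, its other solid rings, and any chosen set of bridges.

**Lemma 6.** *Let the solid cells be those of the pieces of a junction. Then:*

1. *Every block of every arm is pinched, and the guards are empty.*
2. *Two distinct pieces contain close cells only if they are a bridge and a piece at one of its ends, or the rings at $(6,-4,-2)$ and $(8,0,-4)$. In both cases they touch cleanly.*
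3. *Every guard is pinned by a square made of guards and cells of blocks of the arms.*

*Proof.* By Lemma 4, for (1) and (2) we only need to compare each arm with the other arms and with the rest of the core. The *outer part* of an arm consists of its bridges and of all its blocks except the first two. The first bridges are:

| Arm | First bridge |
|---|---|
| $N$ | $(-1,7,-1)$, $(-1,7,-3)$ |
| $W$ | $(-7,1,1)$, $(-7,3,1)$ |
| $S$ | $(-1,-7,1)$, $(-3,-7,1)$ |
| $E$ | $(7,-1,1)$, $(7,-3,1)$ |

The first link of $E'$ is not bent, so it has no bridge. Since chains are monotone in every coordinate, each outer part lies in the region given in Table 1.

Any two of these regions, except those of $E$ and $E'$, are at distance at least 4 in some coordinate. The same holds for the region of an arm and the core minus the port of that arm. The regions contain no guards.

The first lock of an arm meets the core only in its own port. It also misses the regions of the other arms, with one exception: the first lock of $E'$ meets the region of $E$ in cells with $y=-1$ and $z<0$. However, the only cell of the outer part of $E$ with $y=-1$ is $(7,-1,1)$.

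It remains to compare the outer parts of $E$ and $E'$. Let $\ell=x+y+z$. Every block of $E'$, and every block holding one of its bridges, has $\ell=4$ at its center. So all cells of $E'$ have $\ell\ge1$. Along $E$, the function $\ell$ is nonincreasing. Beyond the block at $(8,-8,-4)$, all cells of $E$ have $\ell\le-1$, and all solid cells have $\ell\le-5$. These cells are therefore disjoint from $E'$, and the solid ones are not close to it.

The rest of the outer part of $E$ lies in $x\le9$. It consists of the blocks at $(6,-4,-2)$, $(8,-6,-2)$ and $(8,-8,-4)$, the first bridge, and the second bridge $\{(5,-5,-5),(5,-7,-5)\}$. So only the cells of $E'$ with $x\le11$ matter. In the outer part of $E'$, these are the blocks at $(8,0,-4)$ and $(10,-2,-4)$, half of the block at $(12,-2,-6)$, and the bridge $\{(9,1,-7),(11,1,-7)\}$. All of them satisfy $y\ge-3$ and $z\le-3$.

The cells of $E$ with $y\ge-3$ have $x\le7$, and either $y=-3$ or $z=1$. The cells of $E'$ with $x\le7$ have $y\ge-1$ and $z\le -3$. Hence the two outer parts are disjoint, and (1) follows.

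Now consider a solid cell of $E$ that is close to a solid cell of $E'$. It has $z\ne1$ and $y\ge-5$, and hence $x\le7$. Its partner then has $x\le9$, and hence $y\ge-1$. So the two cells have $y=-3$ and $y=-1$, respectively. The candidates are
$$u=(7,-3,-3),\ (5,-3,-3),\ (7,-3,-1)\qquad\text{and}\qquad v=(7,-1,-3),\ (9,-1,-3),\ (7,-1,-5).$$
They lie in the two rings named in (2). The only neighbors are $u$ and $v$. Every diagonal pair contains one of $u,v$ and has the other as a common neighbor. This proves (2).

For (3), we use the following squares.

| Guard | Two empty neighbors | Solid diagonal cell |
|---|---|---|
| $(1,1,1)$ | $(3,1,1)$, $(1,-1,1)$ | $(3,-1,1)$ |
| $(3,1,1)$ | $(1,1,1)$, $(3,3,1)$ | $(1,3,1)$ |
| $(3,3,1)$ | $(3,1,1)$, $(3,3,-1)$ | $(3,1,-1)$ |

The solid cells lie in ports. The empty cells are guards, except for $(3,3,-1)$, which lies in the ring of the first lock of $N$. The first locks of $N,W,S,E$ are rotations of each other by powers of $\tau$, so the rotated squares pin the remaining guards. ∎

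### 3.4 Full Construction

Let $G$ be the group of the 24 rotations of the cube about the origin, and let $\lambda$ be a large integer. Let $J$ be a junction translated by
$$o=(4\lambda,\ 12\lambda,\ 20\lambda+8).$$
We use the 24 junctions $gJ$, for $g\in G$, and join their arms in pairs. Note that a bent link advances by $(4,2,2)$, $(2,4,2)$ or $(2,2,4)$, up to the signs of its axis.

**Joining $N$ to $E'$.** Let $\sigma(x,y,z)=(y,z,x)$. It maps the axis of $E'$ to the negative of the axis of $N$, and
$$o+(2,6,-4)+(4\lambda-2)(2,2,-4)=\sigma\big(o+(12,-2,-6)\big).$$
So $4\lambda-2$ bent links with displacement $(2,2,-4)$ join the arm $N$ of $J$ to the arm $E'$ of $\sigma J$. Seen from $\sigma J$, the whole chain uses only the two steps allowed for $E'$. We apply every $g\in G$ to this chain and obtain 24 chains.

**Joining the Other Arms.** For each of $E$, $W$ and $S$, Table 2 gives a half-turn $\rho\in G$ that reverses the axis of the arm. Let $c$ be the last center listed for that arm of $J$ in Table 1, translated by $o$. Then $\rho c-c$ is a sum of bent links of the three types, with the multiplicities shown.

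| Arm | $\rho(x,y,z)$ | $\rho c-c$ | Multiplicities |
|---|---|---|---|
| $E$ | $(z,-y,x)$ | $(16\lambda-8,\ 24-24\lambda,\ 8-16\lambda)$ | $\lambda+1,\ 5\lambda-7,\ \lambda+1$ |
| $W$ | $(-x,z,y)$ | $(12-8\lambda,\ 8\lambda+2,\ -8\lambda-2)$ | $\lambda-5,\ \lambda+2,\ \lambda+2$ |
| $S$ | $(-z,-y,-x)$ | $(-24\lambda-2,\ 12-24\lambda,\ -24\lambda-2)$ | $3\lambda+2,\ 3\lambda-5,\ 3\lambda+2$ |

*Table 2. Pairing the remaining arms.*

Thus, for each pair $\{g,g\rho\}$, we can join the corresponding arms of $gJ$ and $g\rho J$, using these links in any order. This gives 36 more chains, and every arm is now used exactly once.

**Avoiding Collisions.** Scale the picture by $1/(4\lambda)$ and let $\lambda\to\infty$. The junctions converge to the 24 distinct points $g(1,3,5)$. The first 24 chains converge to the sides of eight triangles, one in each octant.

For each of the other chains, the vector of multiplicities is $\lambda\mu+O(1)$, where $\mu$ has positive entries. Choose a splitting $\mu=\alpha+\beta$ into positive real vectors. We can order the links so that the partial counts stay within $O(1)$ of the path from $0$ through $\lambda\alpha$ to $\lambda\mu$. The chain then converges to a polygonal path with two edges.

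The three link displacements are linearly independent, so the middle vertex of this path ranges over an open subset of $\mathbb R^3$. We choose the 36 middle vertices one at a time, each outside a suitable finite union of planes. Then any two of the 60 limit paths meet only at common endpoints, and no path passes through a junction other than its ends.

Fix $\lambda$ sufficiently large. Chains with no common junction are then far apart, and each core is far from the other cores and from the chains that do not end at it. Chains with a common junction are covered by Lemma 6.

**Theorem 7.** *There is a vesicle $X^*$ with a frozen set $F$ that contains solid cells and lies in the bounding box of $X^*$. The cube move has infinitely many ergodicity classes, even up to translation.*

*Proof.* Define a graph whose nodes are the cores and the other solid rings of the construction. Its edges are the bridges, together with the 24 contacts between the rings of $E$ and $E'$ in Lemma 6(2).

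This graph is connected. Indeed, every link has a bridge except the first link of each arm $E'$, and that link is bypassed by a contact and the first bridge of $E$. Moreover, $\sigma$ and the three half-turns generate $G$. To see this, note that the half-turns for $E$ and $S$ compose to $(-x,y,-z)$, which together with $\sigma$ generates the tetrahedral subgroup of index 2. The half-turn for $E$ lies outside this subgroup.

The 24 contacts are pairwise disjoint edges, so some spanning tree contains them all. Let $X^*$ consist of all nodes and of the bridges in this tree. Build $X^*$ one piece at a time, following the tree outward from a root. By Lemma 6(2), each new piece touches the union of the previous ones cleanly. By Lemmas 1, 3 and 5, $X^*$ is a vesicle.

Let $F$ consist of all blocks of all chains and all guards. By Lemma 6(1), every block is pinched, so its ring cells are pinned within the block by Lemma 3. By Lemma 4(1), every pole is a ring cell of another block, or else is an end pole and hence a guard. The guards are pinned within $F$ by Lemma 6(3). Hence $F$ is frozen. Each block lies in the bounding box of its solid cells, and each guard lies in that of its core.

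An *occurrence* in a vesicle is an image of $F$ under a lattice symmetry on which the vesicle has the corresponding states. By Lemma 2, all vesicles of one class have the same finite set of occurrences. Now stack $k$ translates of $X^*$ far apart. Position them so that a vertical column of cells joins a highest cell of each to a lowest cell of the next. By Lemma 1, the result is a vesicle, and it has at least $k$ occurrences. So the number of occurrences takes infinitely many values. ∎

Lemma 2 uses only admissibility. Hence the pattern stays frozen even if the moves are allowed to change the genus or the number of components.

## 4 Every Class Is Rare

Let $s_n$ be the number of vesicles of area $n$, up to translation. Fix $\xi>0$ such that $\sum_n s_n\xi^n$ converges. The *Boltzmann ensemble* $\mathbb P_\xi$ gives each translation class of area $n$ a probability proportional to $\xi^n$.

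**Overview.** We attach copies of $X^*$ to the outside of an arbitrary vesicle and count the results. The outside of a vesicle may itself be jammed, so we first show how to grow out of it at bounded cost. In this section we rescale so that the cells are the points of $\mathbb Z^3$. The *row* $(y,z)$ is the set of cells with these last two coordinates.

### 4.1 Attaching the Pattern

**Lemma 8.** *Let $X$ be a vesicle with a solid cell in row $(0,0)$. Suppose that all rows with $y+z\ge1$ and $|y|,|z|\le4$ are empty. Then we can change at most three cells, all within distance 4 of each other, and obtain a vesicle in which exactly one of these rows is nonempty. That row is $(-1,2)$, $(0,1)$ or $(1,0)$.*

*Proof.* Write
$$r_j(i)=(i,-j,j),\qquad t(i)=(i,0,1),\qquad b(i)=(i,-1,0).$$
The only possible solid neighbors of $t(i)$ are $r_0(i)$ and $r_1(i)$. Its only possible solid diagonal cells are $b(i)$, $r_0(i\pm1)$ and $r_1(i\pm1)$. So Lemma 1 gives the following rule.

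> **(A)** We can add $t(i)$ if both $r_0(i)$ and $r_1(i)$ are solid. We can also add it if $r_j(i)$ is solid and both cells $r_{1-j}(i\pm1)$ are empty, where $j\in\{0,1\}$.

Choose a solid cell in the rows $r_0$ and $r_1$ with maximum first coordinate. After a translation in $x$, and possibly the reflection $(y,z)\mapsto(z-1,y+1)$ that swaps these rows, it is $v=r_0(0)$. By (A) and its analogue for the rows $r_{-1}$ and $r_0$, we may assume:

> **(B)** If $r_0(i)$ is solid, then $r_1(i)$ and $r_{-1}(i)$ are empty.

The cells $r_0(1)$, $r_1(1)$ and $r_1(0)$ are empty. If $u=r_1(-1)$ is empty, then we add $t(0)$ by (A). So assume that $u$ is solid. Then $r_0(-1)$ is empty by (B).

The cell $b(0)$ is diagonal to $u$, and $b(-1)$ is diagonal to $v$. Since $r_1(0)$ and $r_0(-1)$ are empty, admissibility forces $b(0)$ and $b(-1)$ to have the same state. We distinguish three cases.

*Case 1: $b(0)$ and $b(-1)$ are empty.* If $r_0(-2)$ is empty, then we delete the leaf $v$ and add $t(-1)$ by (A). Otherwise $r_1(-2)$ is empty by (B), so $u$ is a leaf. We delete $u$ and add $t(0)$ by (A).

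*Case 2: $b(0)$, $b(-1)$ and $r_0(-2)$ are solid.* We add $w=r_0(-1)$. It meets $X$ in a disk of three or four plaquettes. Adding it can violate admissibility only if $r_{-1}(-1)$ is solid and $(-1,0,-1)$ is empty. In that event $r_{-1}(-1)$ is a leaf by (B), and we delete it first. After adding $w$, we add $t(-1)$ by (A).

*Case 3: $b(0)$ and $b(-1)$ are solid, and $r_0(-2)$ is empty.* We add the domino $Y=\{t(-1),t(0)\}$ in one operation. The cell $t(0)$ is diagonal to the solid cells $u$ and $b(0)$. The cell $t(-1)$ is diagonal to $v$, $b(-1)$ and possibly $r_1(-2)$. Each of these pairs has a common neighbor in $Y\cup\{u,v\}$, so $X\cup Y$ is admissible.

The spheres $\partial X$ and $\partial Y$ share two plaquettes, one of $u$ and one of $v$. These have exactly one vertex $c$ in common. Removing both plaquettes leaves each sphere connected, so the new surface is connected. The six other corners of the two plaquettes are identified in pairs. The point $c$ gave one vertex in each sphere, and it still gives two vertices because its block is now pinched. Thus we lose 6 vertices, 8 edges and 4 plaquettes. The Euler characteristic is $2+2-6+8-4=2$, so $X\cup Y$ is a vesicle. ∎

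**Lemma 9.** *There are constants $c_0,C_0>0$ such that every vesicle $X$ of area $n$ admits at least $c_0n^{1/3}$ operations with the following properties.*

1. *Each operation changes only cells in a set of diameter at most $C_0$, increases the area, and creates a new occurrence of the pattern in that set.*
2. *These sets are pairwise disjoint, and applying any subset of the operations gives a vesicle.*

*Proof.* Let $w\ge10$ bound the side lengths of the bounding box of $X^*$. Put $L=10w$ and $K=10L^2$. Let $\Pi\subset\mathbb Z^2$ be the set of nonempty rows of $X$. A *site* is a point of $\Pi$ on the boundary of an open disk of radius $K$ that misses $\Pi$.

Consider a site. After a lattice symmetry, it is $(0,0)$ and the disk has center $K\nu$, where $\nu$ is a unit vector with $0\le\nu_y\le\nu_z$. Every row $d$ with $|d|\le L$ and $\nu\cdot d\ge1/10$ lies in the disk, and is therefore empty. Among the rows with $|d|\le L$, we have two cases.

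- If $\nu_z-\nu_y\ge1/10$, then all rows with $z\ge\max(|y|,1)$ are empty. Let $p$ be any solid cell in row $(0,0)$.
- Otherwise $\nu_y>0.6$. Since $\nu\cdot d=\nu_y(y+z)+(\nu_z-\nu_y)z$, all rows with $y+z\ge1$ and $z\ge-4$ are empty. We apply Lemma 8, and let $p$ be a solid cell in the row that it makes nonempty.

In both cases, we add a vertical column of cells from $p$ up to height $z=w+5$. We then add a copy of $X^*$ with one of its lowest cells directly on top of the column. The rows occupied by this copy, and all rows next to them, were empty. Each addition touches the previous set cleanly, so Lemma 1 applies. This operation satisfies (1). It reads and changes only rows within distance $L$ of the site.

It remains to find many distant sites. The longest side of the bounding box of $X$ has length $D\ge(n/6)^{1/3}$, and we may assume that it is parallel to the $y$-axis. As $X$ is connected, $\Pi$ contains points with $D$ consecutive values of $y$. Select values $y_0$ among them at spacing $5K$. For each one, lower a disk of radius $K$ with its center on the line $y=y_0$ until it touches $\Pi$. This gives at least $D/(5K)$ sites at pairwise distance at least $3K$, and their operations do not interact. ∎

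### 4.2 Counting

The counting below follows the pattern-insertion method of Kesten [7], using the sites of Lemma 9.

**Theorem 10.** *For every $\xi>0$ with $\sum_n s_n\xi^n<\infty$, there are $c>0$ and $N_0$ such that, for every ergodicity class $\mathcal C$ and every $N\ge N_0$,*
$$\mathbb P_\xi\big(X\text{ is a translate of a member of }\mathcal C\ \big|\ \operatorname{area}(X)\ge N\big)\le\exp(-cN^{1/3}).$$

*Proof.* All members of $\mathcal C$ have the same set $\Phi$ of occurrences. If $\Phi\ne\emptyset$, fix a solid cell $\varphi$ in one of them. Let $u_n$ be the number of translation classes of area $n$ that meet $\mathcal C$, and choose a representative in $\mathcal C$ for each. Below, $C$ denotes a sufficiently large absolute constant.

For each representative $X$, fix $M=\lfloor c_0n^{1/3}\rfloor-1$ operations from Lemma 9, none of which changes $\varphi$. For a set $I$ of $j$ of these operations, let $X_I$ be the resulting vesicle. Its area is between $n$ and $n+Cj$.

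We claim that at most $C^j$ pairs $(X,I)$ give the same set $X_I$. Every occurrence in $X_I$ that is not in $\Phi$ contains a changed cell, so there are $O(j)$ such occurrences. They include the $j$ inserted ones, which can therefore be specified in $2^{O(j)}$ ways. Specifying the former states of all cells within distance $C_0$ of them takes another $O(j)$ bits. These data determine $X$ and $I$, which proves the claim.

If $\Phi=\emptyset$, this argument does not depend on the position of $X_I$. Otherwise $X_I$ contains $\varphi$, and a vesicle of area $m$ has at most $m^3$ translates that contain $\varphi$. In either case,
$$u_n\binom Mj\le C^j\sum_{m=n}^{n+Cj}m^3s_m .$$

Let $Z_N=\sum_{m\ge N}s_m\xi^m$, and note that $\xi<1$. Put $\varepsilon=\xi^C/(2C)$ and $j=\lfloor\varepsilon M\rfloor$, so that $\binom Mj\ge\varepsilon^{-j}$. For $n\ge N$, we obtain
$$u_n\xi^n\le(n+Cj)^3\,\big(\varepsilon C\xi^{-C}\big)^j\,Z_N=(n+Cj)^3\,2^{-j}\,Z_N .$$
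The probability in the theorem equals $\sum_{n\ge N}u_n\xi^n/Z_N$. Since $j=\Theta(n^{1/3})$, this sum is at most $\exp(-cN^{1/3})$ for some $c>0$ and all large $N$. The constants do not depend on $\mathcal C$. ∎

## 5 Conclusions

We have shown that cube moves do not connect the self-avoiding spheres of the cubic lattice. Unlike for closed curves, there is an obstruction that is not topological, even though the area may grow without bound. In the Boltzmann ensemble, a chain started at any vesicle misses almost all large vesicles. Our pattern is large and our constants are very small, so this does not imply that published numerical estimates are inaccurate.

Several problems remain open. The first is whether cube moves connect all spheres when corner contacts are forbidden. The second is whether each class contains an exponentially small fraction of the vesicles of a fixed area, which would follow from a pattern theorem for lattice spheres. Finally, it is open whether some larger finite set of local moves restores irreducibility.
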